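\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Jb}{\underline{J}}
\newcommand{\jb}{\underline{j}}
\newcommand{\eb}{\underline{e}}
\newcommand{\bb}{\underline{b}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Hp}{\mathcal{H}^{+}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcR}{\mathcal{R}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Nonlinear waves on extremal Reissner--Nordstr\"om]{A short proof of global existence and horizon instability for nonlinear waves on extremal Reissner--Nordstr\"om spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

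\begin{abstract}
We give a short proof of the theorem of Angelopoulos, Aretakis and Gajic that small solutions of wave equations with the null condition exist globally on extremal Reissner--Nordstr\"om, event horizon included, with no symmetry assumption. The proof commutes only with angular derivatives, makes one pointwise bootstrap assumption, and estimates the nonlinearity once. Two multiplier identities and the solution formula for the flat wave equation replace the weighted energy hierarchies. The same estimates give the decay rate $v^{-1}$ on the horizon and the linear growth of the second transversal derivative.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Introduction}
The event horizon of an extremal black hole produces no redshift. Linear waves on the extremal Reissner--Nordstr\"om spacetime still decay, but along the horizon their first transversal derivative generically does not, and their second one grows. The standard model for the effect of this instability on nonlinear problems is
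\begin{equation}\label{nw}
\Box_g\psi=F\doteq A(\mathbf p,\psi)\,g^{\alpha\beta}\partial_\alpha\psi\,\partial_\beta\psi+\mcC(\mathbf p,\psi,T\psi),\qquad \mcC=O(|\psi|^3+|T\psi|^3),
\end{equation}
where $\mathbf p$ is the spacetime point and $T$ is the static Killing field. Angelopoulos, Aretakis and Gajic \cite{AAG} proved that small solutions of \eqref{nw} are global and inherit the instability. This article gives a simpler proof. The only results used without proof are the local theory of semilinear wave equations and the Sobolev and Moser inequalities on the sphere.

\subsection{Related works}
\subsubsection{Sub-extremal black holes}
In the sub-extremal case the horizon is controlled by the redshift estimate of Dafermos and Rodnianski \cite{DR1}, and null infinity by their $r^p$-weighted hierarchy \cite{DR2}. For global existence under the null condition see Luk \cite{Luk} and Dafermos, Holzegel, Rodnianski and Taylor \cite{DHRT}.

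\subsubsection{Extremal black holes}
The horizon instability was discovered by Aretakis \cite{Ar}, and precise linear asymptotics are given in \cite{AAG2}. Angelopoulos \cite{An} treated \eqref{nw} in spherical symmetry. The general case \cite{AAG} rests on $r^p$- and $(r-M)^{-p}$-weighted hierarchies, commuted with weighted null derivatives, and on more than thirty bootstrap assumptions.

The closest work to ours, and the simplest earlier proof that we know of, is that of Angelopoulos and Unger \cite{AU}. They keep both hierarchies, but only for $p<2$, and commute with $T$ and the rotations. They propagate two pointwise bounds, three one-parameter families of energy bounds and an integrated bound. They then derive mixed $L^1L^\infty$ and $L^2L^\infty$ estimates and treat four classes of nonlinear errors separately. By design their estimates allow the transversal derivative to grow, and so do not give the instability. The proof below needs none of these families of estimates and does give the instability. Its cost is a large, fixed number of angular derivatives, and it uses the exact form of the metric.

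\subsection{The main theorems}
\subsubsection{Notation}
The exterior, together with its future event horizon $\Hp=\{r=M\}$, is $\mathcal M=\mathbb R_v\times[M,\infty)_r\times\mathbb S^2$ with
\[
g=-4D\,dv^2+4\,dv\,dr+r^2d\omega^2,\qquad D=(1-M/r)^2 .
\]
Our $v$ is half the usual advanced time. A constant rescaling of $g$ preserves the form of \eqref{nw}, so we take $M=1/8$. Define $x(r)$ by $dx/dr=1/D$ and $x(2M)=0$, and put
\[
u=v-x,\qquad t=u+v,\qquad \tau=\frac{uv}{u+v},\qquad \jx=1+|x|,\qquad \phi=r\psi .
\]
Then $g=-4D\,du\,dv+r^2d\omega^2$, and $\Hp$ lies at $u=\infty$. In the coordinates $(u,v)$ let $L=\partial_v$, $\Lb=\partial_u$ and $T=\frac12(L+\Lb)$. The field $Y=-D^{-1}\Lb$ is $\partial_r$ at fixed $v$, and is transversal to $\Hp$. We write $\Omega$ for the three rotation fields, $\Delta$ for the Laplacian of the unit sphere, and
\[
|\phi|_k=\|(1-\Delta)^{k/2}\phi\|_{L^2(\mathbb S^2)} .
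\]
This is a function of $(u,v)$, and $\sup_\omega|\phi|\lesssim|\phi|_2$.

The initial hypersurface $\Sigma$ is spherically symmetric, crosses $\Hp$ transversally at $v=v_0$, and ends at null infinity. It is spacelike, except that either end may be a null cone. Let $\mcR$ be its causal future. After a time translation, $u,v\ge2$ in $\mcR$. If $\Sigma$ meets $\{x=0\}$ at $u=v=a$, then $\min(u,v)\le a$ on $\Sigma$ and $\{u,v\ge a\}\subset\mcR$. In $\mcR$,
\begin{equation}\label{geom}
1\le\tau\le\min(u,v)\le2\tau,\qquad uv=\tau t,\qquad \jx\le t\lesssim\tau\jx .
\end{equation}

The data are $\psi$ on $\Sigma$ and its normal derivative on the spacelike part. Smoothness of the data includes the usual compatibility conditions where a null end is attached. Their size is
\[
\epsilon_k=\sup_\Sigma\big(|\phi|_{k+1}+u^2|\Lb\phi|_k+v^2|L\phi|_k\big),
\]
where on a null end the transversal derivative is omitted. Near $\Hp$ we have $u^2D\simeq1$ on $\Sigma$, so the middle term measures $Y\phi$. Thus smooth compactly supported data, which need not vanish on $\Hp$, have $\epsilon_k<\infty$ for all $k$.

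The functions $A$ and $\mcC$ are smooth up to $\Hp$, and we assume:
\begin{itemize}
\item[(H)] $A$, $\mcC$ and all their derivatives with respect to $\omega$, $\psi$ and $T\psi$ are bounded for $\mathbf p\in\mcR$ and $|\psi|,|T\psi|\le1$.
\end{itemize}
Implicit constants depend only on $\Sigma$, $A$ and $\mcC$.

\subsubsection{Statement of the theorems}
\begin{theorem}\label{thm:main}
There are $N\in\mathbb N$ and $\epsilon_*>0$ such that, for all smooth data with $\epsilon_N\le\epsilon\le\epsilon_*$, equation \eqref{nw} has a unique smooth solution on all of $\mcR$, including $\Hp$. It satisfies
\[
|\phi|\lesssim\epsilon\tau^{-1},\qquad |L\phi|+|\Lb\phi|\lesssim\epsilon\tau^{-5/4}.
\]
In particular, smooth compactly supported data $(\epsilon f,\epsilon h)$ have a global solution for all small $\epsilon$.
\end{theorem}

The finiteness of weighted norms on later slices is proved in Appendix \ref{app}.

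\begin{theorem}\label{thm:qual}
Suppose in addition that $YA$ and $Y\mcC$ satisfy \textup{(H)} for $r\le2M$, and that $|Y^2\phi|_5\le\epsilon$ on $\Sigma\cap\{r\le2M\}$, the outgoing null end excepted. Then for $r\le2M$,
\begin{equation}\label{qual1}
|\psi|\lesssim\epsilon v^{-1},\qquad |T\psi|+|\Omega\psi|\lesssim\epsilon v^{-8/7},\qquad |Y\psi|\lesssim\epsilon .
\end{equation}
Let $H(v)$ be the spherical mean of $Y\psi+\psi/M$ on $\Hp$. Then $|H(v)-H(v_0)|\lesssim\epsilon^2$, the limit $H_\infty=\lim_{v\to\infty} H(v)$ exists, and on $\Hp$
\begin{equation}\label{qual2}
Y\psi=H_\infty+O(\epsilon v^{-1/20}),\qquad Y^2\psi=-2M^{-2}H_\infty v+O(\epsilon v^{19/20}).
\end{equation}
\end{theorem}

Data $(\epsilon f,\epsilon h)$ as above satisfy the hypotheses of both theorems, with a constant multiple of $\epsilon$ in place of $\epsilon$. If $H(v_0)\ne0$ for such data, then $|Y\psi|\simeq\epsilon$ and $|Y^2\psi|\simeq\epsilon v$ on $\Hp$, for small $\epsilon$ and large $v$.

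\begin{remark}
These are the two main theorems of \cite{AAG}, with the rate $v^{-1}$ in place of $v^{-1+\delta}$. Three assertions in the arXiv version of \cite{AAG} fail, if read literally, already for the linear equation, and we have corrected them. The almost conserved quantity is $H$, and its change is only bounded above by $\epsilon^2$. Linear growth of $Y^2\psi$ requires $H_\infty\neq0$. Finally, a few terms of the norms claimed to be finite on later slices are in general infinite; see Remark \ref{rem:norms}.
\end{remark}

\subsection{The main difficulties}
Near $\Hp$ the equation for $\phi$ contains the product $L\phi\,\Lb\phi$ with no decaying coefficient, as in one space dimension. To keep the top order energy bounded, or nearly so, one must balance weights and decay rates between the two factors. At the same time trapping at $r=2M$ loses derivatives. Much of the length of the earlier proofs comes from this balance. We avoid it by letting the top order energy grow like a large power of $\tau$.

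\subsection{Overview and method of proof}
We regard $\phi$ as a function of $(u,v)$ with values in $H^k(\mathbb S^2)$. The linear part of its equation is symmetric under $u\leftrightarrow v$, which is the Couch--Torrence symmetry \cite{CT}. Hence the horizon and null infinity are treated at once.

\smallskip
1. \textbf{(Polynomial growth)} Under one pointwise bootstrap assumption, the multiplier $\tau^{-\gamma}(u^2\Lb+v^2L)$ absorbs the nonlinearity and bounds $|\phi|_N$ by a power of $\tau$ \emph{that does not depend on $N$}. Without the factor $\tau^{-\gamma}$ this is Morawetz's conformal multiplier, used on Schwarzschild in \cite{BS,DR1}. Luli, Yang and Yu \cite{LYY} use similar null weights for one-dimensional null forms.

\smallskip
2. \textbf{(Interpolation)} For large $N$, standard interpolation extends the bootstrap assumption from three angular derivatives to nine. The decay rate loses $\tau^{1/100}$, but the constant is \emph{sublinear} in the bootstrap constant. Null derivatives are then estimated along characteristics, as in \cite{An,AAG,AU}.

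\smallskip
3. \textbf{(Removal of the loss)} What remains is a linear problem in which derivatives may be lost. A Morawetz estimate removes the loss for bounded $x$, and the flat solution formula carries this to all $x$. Our Morawetz current has the form used by Holzegel, Mavrogiannis and Velozo Ruiz \cite{HMV}, with a different radial function. Estimating the flat solution by an integral over a characteristic rectangle goes back to John \cite{Jo}. Its combination with local energy decay follows Metcalfe, Tataru and Tohaneanu \cite{MTT}.

\smallskip
4. \textbf{(Instability)} Theorem \ref{thm:qual} is proved afterwards. The integrable decay of $\Omega\psi$ comes from the same formula, because the Legendre polynomials of positive degree have mean zero.

\section{Energy inequalities and the flat solution formula}\label{sec:lin}

Put $s=1-2M/r\in(-1,1)$ and $\mu=1-s^2$. The equation $\Box_g\psi=F$ is equivalent to
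\begin{equation}\label{eq}
L\Lb\phi-V\Delta\phi+W\phi=G\doteq-DrF,\qquad V=\frac D{r^2}=4\mu^2,\quad W=\frac{DD_r}r=2\mu^3 .
\end{equation}
With a prime on a function of $x$ denoting $d/dx$,
\[
s'=\mu^2,\qquad \mu'=-2s\mu^2,\qquad x=\frac s{2\mu}+\frac12\artanh s .
\]
So $V$ and $W$ are even in $x$, and
\begin{equation}\label{asym}
\mu\simeq\jx^{-1},\qquad V=x^{-2}+O(|x|^{-3}\log\jx)\quad\text{for }|x|\ge1 .
\end{equation}

The coefficient of $\phi$ along a real spherical harmonic of degree $\ell$ solves
\begin{equation}\label{mode}
L\Lb\phi+q\phi=G,\qquad q=\lambda V+W,\quad\lambda=\ell(\ell+1).
\end{equation}
Lemmas \ref{lem:conf} and \ref{lem:mor} concern \eqref{mode}, with constants independent of $\ell$. If $Q$ is a quadratic expression in one coefficient, then $Q_k$ denotes the sum of $(1+\lambda)^kQ$ over an orthonormal basis of harmonics.

\subsection{A damped conformal estimate}
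Let
\[
\Jb=u^2(\Lb\phi)^2+v^2q\phi^2,\qquad J=v^2(L\phi)^2+u^2q\phi^2,\qquad
K=\frac{\Jb}{v^2}+\frac J{u^2}=\frac{u^2}{v^2}(\Lb\phi)^2+\frac{v^2}{u^2}(L\phi)^2+2q\phi^2 .
\]

\begin{lemma}\label{lem:conf}
There is an absolute constant $\gamma_0>0$ such that, for every $\gamma$,
\[
L(\tau^{-\gamma}\Jb)+\Lb(\tau^{-\gamma}J)+(\gamma-\gamma_0)\tau^{1-\gamma}K\le4\tau^{-\gamma}uv|G|K^{1/2}.
\]
\end{lemma}
\begin{proof}
Multiplying \eqref{mode} by $2(u^2\Lb\phi+v^2L\phi)$ gives
\[
L\Jb+\Lb J=t(2q+xq')\phi^2+2G(u^2\Lb\phi+v^2L\phi).
\]
The last term is at most $4uv|G|K^{1/2}$. We have
\[
2+xV'/V=2\mu(1-s\artanh s),\qquad xW'/W=\tfrac32\,xV'/V\le0 .
\]
Hence $2q+xq'$ is at most $2q$, and is negative outside a fixed bounded interval of $x$. On that interval $t\lesssim\tau$. So $t(2q+xq')\phi^2\le\gamma_0\tau K$. Now multiply by $\tau^{-\gamma}$ and use $L\tau=\tau^2/v^2$ and $\Lb\tau=\tau^2/u^2$.
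\end{proof}

\subsection{A Morawetz estimate}
Let $\eb=(\Lb\phi)^2+q\phi^2$ and $e=(L\phi)^2+q\phi^2$.

\begin{lemma}\label{lem:mor}
There are constants $c,C>0$ and quadratic expressions $\jb\simeq\eb$ and $j\simeq e$ such that
\[
L\jb+\Lb j+\frac{c\,\mu^5}{1+\lambda}(e+\eb)\le C|G|(e+\eb)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\nu=\eta\mu^5/(1+\lambda)$ and $m=s'-\nu$, where $\eta>0$ is small, and let $\Lambda$ be large. Recall that $L=\partial_t+\partial_x$ and $\Lb=\partial_t-\partial_x$. The product of the left side of \eqref{mode} with $2\Lambda\phi_t+2s\phi_x+m\phi$ is
\begin{equation}\label{bulk}
L\jb+\Lb j+\nu\phi_t^2+(2\mu^2-\nu)\phi_x^2+\big(-sq'-\tfrac12s'''-\nu q+\tfrac12\nu''\big)\phi^2,
\end{equation}
where
\begin{align*}
2\jb&=(\Lambda-s)(\Lb\phi)^2+(\Lambda+s)q\phi^2+m\phi\Lb\phi+\tfrac12m'\phi^2,\\
2j&=(\Lambda+s)(L\phi)^2+(\Lambda-s)q\phi^2+m\phi L\phi-\tfrac12m'\phi^2 .
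\end{align*}
Since $V'=-16s\mu^3$, $W'=-12s\mu^4$ and $s'''=24s^2\mu^4-4\mu^5$,
\[
-sq'-\tfrac12s'''=16\lambda s^2\mu^3+2\mu^5 .
\]
Also $\nu q+|\nu''|\lesssim\eta\mu^5$. For small $\eta$ the last three terms of \eqref{bulk} therefore add up to at least $\nu(\phi_t^2+\phi_x^2)+\mu^5\phi^2\gtrsim\mu^5(e+\eb)/(1+\lambda)$. Finally $m^2+|m'|\lesssim\mu^3\le q$. Hence $\jb\simeq\eb$ and $j\simeq e$ for large $\Lambda$, and the multiplier is $O((e+\eb)^{1/2})$.
\end{proof}

We will integrate these inequalities over \emph{rectangles}, by which we mean the compact sets
\[
\mcD=\mcR\cap\{u\le u_1,\ v\le v_1\},\qquad u_1,v_1<\infty .
\]
The integral of $L\Jb_k+\Lb J_k$ over $\mcD$, with respect to $du\,dv$, is $\int_{v=v_1}\Jb_k\,du+\int_{u=u_1}J_k\,dv$ minus a flux through $\Sigma$. By \eqref{geom} we have $V\lesssim\tau^4(uv)^{-2}$, and $\tau\le a$ on $\Sigma$. So that flux is at most
\begin{equation}\label{data}
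\int_\Sigma\Jb_k\,|du|+J_k\,|dv|\lesssim\epsilon_k^2\int_\Sigma u^{-2}|du|+v^{-2}|dv|\lesssim\epsilon_k^2 .
\end{equation}
The same bound holds for $(\jb,j)$, since $\eb\le\Jb$ and $e\le J$.

\subsection{The flat solution formula}
The next lemma is Kirchhoff's formula, written in spherical harmonics.

\begin{lemma}\label{lem:flat}
Let $\tilde\phi$ be smooth on a rectangle, and zero where $u-v\le1$ or $v\le a$. Put $\mathcal S=L\Lb\tilde\phi-x^{-2}\Delta\tilde\phi$. Then for $u>v\ge a$,
\[
\tilde\phi(u,v)=\int_a^v\!\!\int_v^u\mathcal P\mathcal S(u',v')\,du'\,dv',
\]
where $\mathcal P$ multiplies harmonics of degree $\ell$ by the Legendre polynomial $P_\ell(\xi)$, with
\[
\xi=1-\frac{2(u-u')(v-v')}{(u-v)(u'-v')}=-1+\frac{2(u-v')(u'-v)}{(u-v)(u'-v')} .
\]
Moreover $|\mathcal P\mathcal S|_k\le|\mathcal S|_k$, and
\begin{equation}\label{cancel}
\int_v^uP_\ell(\xi)\,\frac{du'}{(u'-v')^2}=0\qquad\text{for }\ell\ge1,\ v'<v .
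\end{equation}
\end{lemma}
\begin{proof}
Let $y=u'-v'$. The two expressions for $\xi$ show that $|\xi|\le1$, so $|P_\ell(\xi)|\le1$. Differentiation gives
\[
\xi_{u'}=\frac{2(v-v')(u-v')}{(u-v)y^2},\qquad \xi_{u'}\xi_{v'}=\frac{1-\xi^2}{y^2},\qquad \xi_{u'v'}=-\frac{2\xi}{y^2}.
\]
The first identity reduces \eqref{cancel} to $\int_{-1}^1P_\ell=0$. By the other two and Legendre's equation, $R=P_\ell(\xi)$ solves $R_{u'v'}+\lambda y^{-2}R=0$. So for each coefficient
\[
R\mathcal S=\partial_{u'}(R\,\tilde\phi_{v'})-\partial_{v'}(R_{u'}\tilde\phi).
\]
Now $R=1$ on $u'=u$ and on $v'=v$, and $R=(-1)^\ell$ on $u'=v$. The integral of the right side is therefore $\tilde\phi(u,v)-(-1)^\ell\tilde\phi(v,v)=\tilde\phi(u,v)$.
\end{proof}

\section{The bootstrap assumption}\label{sec:boot}

Fix $\delta=1/100$ and define the weights
\[
w=\frac1\tau\Big(\frac{\jx}t\Big)^{1/3},\qquad
\bb=\frac{\tau^\delta}{u^{4/3}\langle(u-v)_+\rangle^{2/3}},\qquad
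b=\frac{\tau^\delta}{v^{4/3}\langle(v-u)_+\rangle^{2/3}} .
\]
Thus $b\bb=\tau^{2\delta}(uv)^{-4/3}\jx^{-2/3}$ and $Vw\simeq\tau^{-1}t^{-1/3}\jx^{-5/3}$. The following inequalities all reduce to \eqref{geom}:
\begin{gather}
\tau^{-4/3}\lesssim w\le\tau^{-1},\qquad
\tau^\delta Vw\lesssim b,\bb\le\tau^{\delta-4/3},\qquad
\tau^{2\delta}Vw^2\lesssim b\bb\lesssim Vw,\label{w1}\\
1\le u^2\bb\lesssim\tau,\qquad 1\le v^2b\lesssim\tau,\qquad uv\,V^{1/2}\tau^\delta w\lesssim\tau .\label{w2}
\end{gather}

In Sections \ref{sec:boot}--\ref{sec:decay}, $\psi$ is a smooth solution of \eqref{nw} on a rectangle $\mcD$, and
\begin{equation}\label{BA}
B\doteq\sup_{\mcD}\Big(\frac{|\phi|_3}w+\frac{|\Lb\phi|_2}{\bb}+\frac{|L\phi|_2}b\Big)\le B_0 .
\end{equation}
Here $B_0$ is a small constant. No implicit constant depends on $\mcD$ or $B_0$. The nonlinearity enters the proof of Theorem \ref{thm:main} only through the next lemma.

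\begin{lemma}\label{lem:non}
For every $k\ge2$,
\[
|G|_k\le C_kB\big(b\,|\Lb\phi|_k+\bb\,|L\phi|_k+\tau^\delta Vw\,|\phi|_{k+1}\big).
\]
\end{lemma}
\begin{proof}
We have $g^{\alpha\beta}\partial_\alpha\psi\partial_\beta\psi=-D^{-1}L\psi\Lb\psi+r^{-2}|\Omega\psi|^2$ and $Lr=-\Lb r=D$. Hence
\begin{equation}\label{G}
G=\frac Ar\,L\phi\,\Lb\phi+AV\Big(\phi(L\phi-\Lb\phi)-\frac Dr\phi^2-\frac1r|\Omega\phi|^2\Big)-Vr^3\mcC\Big(\mathbf p,\frac\phi r,\frac{T\phi}r\Big).
\end{equation}
By Taylor's formula $r^3\mcC$ is a cubic form in $(\phi,T\phi)$ whose coefficients satisfy (H). We use the Moser inequalities on the sphere \cite[Ch.~13]{Ta}: for $k\ge2$,
\[
|f_1f_2|_k\le C_k(|f_1|_2|f_2|_k+|f_1|_k|f_2|_2),\qquad |c(\omega,f)|_k\le C_k(1+|f|_k),
\]
the second for $|f|\le1$ and $c$ bounded with all its derivatives. Let $z_k=|\phi|_{k+1}+|L\phi|_k+|\Lb\phi|_k$. By \eqref{BA} and \eqref{w1}, $z_2\lesssim B\tau^\delta w$, which is small. Therefore
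\[
|G|_k\le C_k\big(|L\phi|_2|\Lb\phi|_k+|\Lb\phi|_2|L\phi|_k+|L\phi|_2|\Lb\phi|_2|\phi|_k+Vz_2z_k\big).
\]
Insert \eqref{BA}. Use $b\bb\lesssim Vw$ in the third term and $\tau^\delta Vw\lesssim b,\bb$ in the fourth.
\end{proof}

\section{Growth estimates}

\begin{proposition}\label{prop:top}
For each $k\ge2$ there is $C_k'$ such that, whenever $\gamma\ge\gamma_0+1+C_k'B$,
\[
|\phi|_k\le C_k(\epsilon_k+B^2)\,\tau^{\gamma/2}\quad\text{in }\mcD .
\]
\end{proposition}
\begin{proof}
Bounding the mode $\ell=0$ by \eqref{BA}, we have $V|\phi|_{k+1}^2\le K_k+B^2Vw^2$. Lemma \ref{lem:non} and \eqref{w2} then give $uv|G|_k\le C_kB\tau(K_k^{1/2}+BV^{1/2}w)$, and so
\[
4uv|G|_kK_k^{1/2}\le(1+C_k'B)\,\tau K_k+C_kB^4\,\tau Vw^2 .
\]
Sum Lemma \ref{lem:conf} over the harmonics and apply Cauchy--Schwarz. The term in $K_k$ is absorbed, which leaves
\[
L(\tau^{-\gamma}\Jb_k)+\Lb(\tau^{-\gamma}J_k)\le C_kB^4\tau^{-1-\gamma}V .
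\]
The right side is integrable over $\{u,v\ge2\}$. Integrating over the rectangles contained in $\mcD$ and using \eqref{data}, we get
\[
\sup_v\int\tau^{-\gamma}u^2|\Lb\phi|_k^2\,du\le C_k(\epsilon_k^2+B^4).
\]
Now integrate $\Lb\phi$ from $\Sigma$ at fixed $v$. Since $\tau$ increases with $u$ and $\int u^{-2}du<\infty$, Cauchy--Schwarz gives the claim.
\end{proof}

We now choose the constants. Put $\gamma=\gamma_0+2$. Take $N$ so large that $\theta=6/(N-3)$ satisfies $\theta(\gamma/2+4/3)\le\delta$. Then require $B_0\le1/C_N'$. Suppose $\epsilon_N\le\epsilon$. The interpolation inequality $|\phi|_9\le|\phi|_3^{1-\theta}|\phi|_N^\theta$ and the bound $w^{-1}\lesssim\tau^{4/3}$ give
\begin{equation}\label{interp}
|\phi|_9\lesssim\beta\,\tau^\delta w,\qquad \beta\doteq\epsilon+B^{1-\theta}(\epsilon+B^2)^\theta .
\end{equation}

\section{Decay estimates}\label{sec:decay}

\subsection{Null derivatives}
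\begin{lemma}\label{lem:null}
We have $|\Lb\phi|_7\lesssim\beta\bb$, $|L\phi|_7\lesssim\beta b$ and $|G|_7\lesssim B\beta\,b\bb$.
\end{lemma}
\begin{proof}
Let $S=\sup_\mcD(|\Lb\phi|_7/\bb+|L\phi|_7/b)$. By Lemma \ref{lem:non}, \eqref{interp}, \eqref{w1} and \eqref{eq},
\[
|G|_7\lesssim B(S+\beta)\,b\bb,\qquad |L\Lb\phi|_7\lesssim\beta\tau^\delta Vw+B(S+\beta)\,b\bb .
\]
We claim that
\begin{equation}\label{int}
\int_2^v(\tau^\delta Vw+b\bb)(u,v')\,dv'\lesssim\bb(u,v).
\end{equation}
Where $v'\le u/2$, the first term is $O(u^{-2}v'^{\,\delta-1})$, with integral $O(u^{-2}\tau^\delta)$. Where $v'\ge u/2$, it is $O(u^{\delta-4/3}\langle u-v'\rangle^{-5/3})$, with integral $O(u^{\delta-4/3}\langle(u-v)_+\rangle^{-2/3})$; this range occurs only if $\tau(u,v)\simeq u$. The second term is at most $u^{-4/3}\langle(u-v)_+\rangle^{-2/3}v'^{\,2\delta-4/3}$, and the last factor is integrable. This proves \eqref{int}.

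Integrate $L\Lb\phi$ at fixed $u$, starting from the first point of $\Sigma$ on that line. There $|\Lb\phi|_7\le\epsilon u^{-2}\le\epsilon\bb(u,v)$. Together with the symmetric estimate for $L\phi$, this gives $S\lesssim\beta+B(S+\beta)$. For small $B_0$ we conclude that $S\lesssim\beta$.
\end{proof}

\subsection{Energy decay estimates}
Let $\sigma=\min(u,v)$. With all integrals taken in $\mcD$, put
\[
X_{p,k}=\sup_v\int\sigma^p\eb_k\,du+\sup_u\int\sigma^pe_k\,dv+\iint\sigma^p\jx^{-5}(e+\eb)_{k-1}\,du\,dv .
\]

\begin{lemma}\label{lem:en}
We have $X_{8/3,6}\lesssim\beta^2$ and $|\phi|_6\lesssim\beta\,\tau^{-4/3}\jx^{1/2}$.
\end{lemma}
\begin{proof}
Let $0\le p\le8/3$ and $k\le7$. Multiply Lemma \ref{lem:mor} by $\sigma^p$, sum over the harmonics, and integrate over the rectangles contained in $\mcD$. The derivative of the weight contributes $O(\sigma^{p-1}e^{\rm in}_k)$, where $e^{\rm in}=\eb$ for $u>v$ and $e^{\rm in}=e$ for $u<v$. By Lemma \ref{lem:null}, $\sigma^{p/2}|G|_k\lesssim\beta v^{2\delta-4/3}\jx^{-2/3}$, and this function has norm $O(\beta)$ in $L^1_vL^2_u$. Hence $\iint\sigma^p|G|_k\eb_k^{1/2}\lesssim\beta X_{p,k}^{1/2}$. By symmetry the same holds with $e$ in place of $\eb$. Therefore
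\begin{equation}\label{X}
X_{p,k}\lesssim\beta^2+\iint\sigma^{p-1}e_k^{\rm in}\,d\sigma\,dx .
\end{equation}
By \eqref{interp} and Lemma \ref{lem:null},
\begin{equation}\label{ein}
e_7^{\rm in}\lesssim\beta^2\sigma^{2\delta-8/3}\jx^{-4/3}.
\end{equation}
Inserting this in \eqref{X} gives $X_{5/2,7}\lesssim\beta^2$.

Apply \eqref{X} once more, with $p=8/3$ and $k=6$. Where $\jx\le\sigma^{1/6}$ we have $\sigma^{5/3}\le\sigma^{5/2}\jx^{-5}$, so this region contributes at most $X_{5/2,7}$. By \eqref{ein} the region $\jx\ge\sigma^{1/6}$ contributes $O(\beta^2\int\sigma^{-1+2\delta-1/18}d\sigma)=O(\beta^2)$. Thus $X_{8/3,6}\lesssim\beta^2$.

For the pointwise bound we may assume $u\ge v$ by symmetry, and $v\ge a+1$ by \eqref{interp}. At this fixed $v$,
\[
\int_{v-1}^u\big(|\Lb\phi|_6^2+W|\phi|_6^2\big)\,du'\lesssim\beta^2v^{-8/3}.
\]
Since $W\simeq1$ for $u'\in[v-1,v]$, we have $|\phi|_6\lesssim\beta v^{-4/3}$ at some such $u'$. Integrate $\Lb\phi$ from there to $u$ and use Cauchy--Schwarz.
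\end{proof}

\subsection{Pointwise decay estimates}
Fix a smooth function $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. In the next lemma only $v_*=a$ is needed for Theorem \ref{thm:main}.

\begin{lemma}\label{lem:pw}
Let $v_*\ge a$, $v\ge2v_*+4$ and $u\ge v+2$, and put
\[
I=\int_{v_*+1}^{v_*+2}\!\!\int_v^u\chi'(v'-v_*)\,\mathcal P\Lb\phi(u',v')\,du'\,dv' .
\]
Then
\begin{equation}\label{rep}
|\phi(u,v)-I|_4\lesssim\beta\Big(v^{-4/3}+v_*^{2\delta-1/3}\,\frac{u-v}{uv}\Big).
\end{equation}
Consequently $|\phi|_4\lesssim\beta w$ throughout $\mcD$.
\end{lemma}
\begin{proof}
Write $y=u'-v'$ and apply Lemma \ref{lem:flat} to $\tilde\phi(u',v')=\chi(y)\chi(v'-v_*)\phi$. At $(u,v)$ this function equals $\phi$. The part $\chi(y)\chi'(v'-v_*)\Lb\phi$ of $\mathcal S$ produces $I$. There are three other parts.

\emph{Derivatives of $\chi(y)$.} These terms are supported in $1\le y\le2$, hence in $|u'-v|,|v'-v|\le2$. They are $O((e+\eb)_4^{1/2})$. By Cauchy--Schwarz and Lemma \ref{lem:en} they contribute $O(\beta v^{-4/3})$.

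\emph{The potential.} By \eqref{asym} and Lemma \ref{lem:en}, $|(V-y^{-2})\Delta\phi-W\phi|_4\lesssim\beta y^{-7/3}v'^{\,-4/3}$ for $y\ge1$. The contribution is at most a constant times
\[
\beta\int_a^v\langle v-v'\rangle^{-4/3}v'^{\,-4/3}\,dv'\lesssim\beta v^{-4/3}.
\]

\emph{The nonlinearity.} By Lemma \ref{lem:null} the contribution is at most a constant times
\[
\beta\int_v^uu'^{\,-4/3}\int_{v_*}^{u'}v'^{\,2\delta-4/3}(u'-v')^{-2/3}\,dv'\,du'\lesssim\beta v_*^{2\delta-1/3}\int_v^u\frac{du'}{u'^{\,2}},
\]
where the inner integral was split at $v'=u'/2$. This proves \eqref{rep}.

Now take $v_*=a$. In the integral $I$ we then have $|\Lb\phi|_4\lesssim\beta u'^{\,-2}$, so $|I|_4\lesssim\beta(u-v)/(uv)$. Both $(u-v)/(uv)$ and $v^{-4/3}$ are $O(w)$, so $|\phi|_4\lesssim\beta w$ at the points considered. For $0\le u-v\le2$ the same bound follows from Lemma \ref{lem:en}, and for $v\le2a+4$ from \eqref{interp}. The case $u\le v$ is symmetric.
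\end{proof}

\section{The bootstrap argument}

We recall the local theory. The function $t^*=2v-r$ is a time function on $\mathcal M$, and its sublevel sets in $\mcR$ are relatively compact. Smooth data have a unique smooth solution on $\mcR\cap\{t^*<t^*_{\max}\}$ for a maximal $t^*_{\max}\le\infty$. If $t^*_{\max}<\infty$, then one of $\psi$, $T\psi$, $Y\psi$, $\Omega\psi$ is unbounded there. This is the standard continuation criterion for semilinear wave equations, also used in \cite{AAG}. See \cite[Ch.~9]{Ri}, and \cite{Re} for the reduction of characteristic data to Cauchy data.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under \eqref{BA}, Lemmas \ref{lem:null} and \ref{lem:pw} give
\[
B\lesssim\beta=\epsilon+B^{1-\theta}(\epsilon+B^2)^\theta .
\]
By Young's inequality $B\le C_*(\epsilon+B^2)$ for some constant $C_*$. Take $B_0\le1/(2C_*)$ and $\epsilon_*\le B_0/(4C_*)$. Then
\[
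B\le B_0\quad\Longrightarrow\quad B\le2C_*\epsilon\le B_0/2 .
\]

Let $\mcD$ be any rectangle on which the solution exists. Move its tip $(u_1,v_1)$ along a past-directed causal curve to the closed spacelike part of $\Sigma$. The number $B$ varies continuously, and the rectangle shrinks to a single sphere, on which $B\lesssim\epsilon$. After decreasing $\epsilon_*$, we conclude that $B\le2C_*\epsilon$ on $\mcD$.

Every point of $\mcR\cap\{t^*<t^*_{\max}\}$ with $r>M$ lies at the tip of such a rectangle. Near $\Hp$ we have $\bb\lesssim\tau^\delta D$, so $|Y\phi|_2\lesssim\epsilon\tau^\delta$ there. If $t^*_{\max}$ were finite, then $\psi$, $T\psi$, $Y\psi$ and $\Omega\psi$ would be bounded for $r>M$, and by continuity on $\Hp$. Hence $t^*_{\max}=\infty$. The decay estimates follow from $B\lesssim\epsilon$ and \eqref{w1}.
\end{proof}

All the estimates above now hold on $\mcR$, with $B,\beta\lesssim\epsilon$.

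\section{Asymptotic instabilities on the horizon}

We prove Theorem \ref{thm:qual}. Throughout, $r\le2M$. Thus $\tau\simeq v\le u$, $D\simeq\jx^{-2}$ and $0\le D_r\lesssim\jx^{-1}$. Past-directed integral curves of $L$ stay in this region until they reach $\Sigma$. By \eqref{interp} and Section \ref{sec:decay},
\begin{equation}\label{known}
\begin{gathered}
|\phi|_4\lesssim\epsilon v^{-1},\qquad |\phi|_9\lesssim\epsilon v^{\delta-1},\qquad |Y\phi|_7\lesssim\epsilon v^\delta,\\
|L\psi|_7+|T\psi|_7+D_r|\phi|_7\lesssim\epsilon v^{\delta-4/3},\qquad |F|_7\lesssim\epsilon^2v^{2\delta-4/3}.
\end{gathered}
\end{equation}
This contains the bounds for $\psi$ and $T\psi$ in \eqref{qual1}. Since $L=2T+DY$ and $[Y,L]=D_rY$, equation \eqref{eq} and its $Y$ derivative read
\begin{align}
LY\phi+D_rY\phi&=YL\phi=-r^{-2}\Delta\phi+r^{-1}D_r\phi+rF,\label{Y1}\\
LY^2\phi+2D_rY^2\phi&=-(r^{-2}\Delta+D_{rr}-r^{-1}D_r)Y\phi+\mathcal E,\label{Y2}
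\end{align}
where $\mathcal E=2r^{-3}\Delta\phi+(D_r/r)_r\,\phi+Y(rF)$.

\subsection{An upper bound for $Y^2\phi$}
We have $F=A(L\psi\,Y\psi+r^{-2}|\Omega\psi|^2)+\mcC$. The second derivatives that occur in $YF$ are $Y^2\psi$, $\Omega Y\psi$, $YL\psi$ and $YT\psi$. By \eqref{Y1} and \eqref{known}, $|YL\psi|_5\lesssim\epsilon v^{\delta-1}$. Also $2YT\psi=YL\psi-D_rY\psi-DY^2\psi$. So $Y^2\psi$ occurs only multiplied by $L\psi$ or by a derivative of $\mcC$, and the latter is $O(\epsilon^2v^{2\delta-2})$. By \eqref{known} all other terms of $Y(rF)$ are $O(\epsilon^2v^{2\delta-1})$ in $H^5(\mathbb S^2)$. Hence
\[
|\mathcal E|_5\lesssim\epsilon v^{2\delta-1}+\epsilon v^{\delta-4/3}|Y^2\phi|_5 .
\]
The first term on the right of \eqref{Y2} is $O(\epsilon v^\delta)$ in $H^5(\mathbb S^2)$, and $D_r\ge0$. Gronwall's inequality along $L$ gives
\begin{equation}\label{YY}
|Y^2\phi|_5\lesssim\epsilon v^{1+\delta},\qquad |\mathcal E|_5\lesssim\epsilon v^{2\delta-1/3}.
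\end{equation}

\subsection{Decay of $\Omega\psi$ and boundedness of $Y\psi$}
Let $\phi_{\ge1}$ be $\phi$ minus its spherical mean. We claim that
\begin{equation}\label{ge1}
|\phi_{\ge1}|_4\lesssim\epsilon v^{-8/7}.
\end{equation}
If $v$ is bounded or $u-v\le2$, this follows from $|\phi|_4\lesssim\epsilon w$. Otherwise use \eqref{rep} with $v_*=v^{1/2}$. Its right side is $O(\epsilon v^{\delta-7/6})$, which is sufficient. In the integral $I$ we have $v'\simeq v_*$, $y=u'-v'\simeq u'$ and $r-M\simeq y^{-1}$. By \eqref{asym} and \eqref{YY}, in $H^4(\mathbb S^2)$,
\[
\Lb\phi=-r^2V\,Y\phi=-M^2y^{-2}\,Y\phi|_{\Hp}(v')+O(\epsilon v_*^{1+\delta}y^{\delta-3}).
\]
By \eqref{cancel} the first term contributes nothing to $I_{\ge1}$. The second contributes $O(\epsilon v_*^{1+\delta}v^{\delta-2})$, which is $O(\epsilon v^{-4/3})$. This proves \eqref{ge1}.

The right side of \eqref{Y1} is now $O(\epsilon v^{-8/7})$ in $H^2(\mathbb S^2)$. Integration along $L$ gives $|Y\phi|_2\lesssim\epsilon$, and \eqref{qual1} is proved.

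\subsection{Asymptotics on $\Hp$}
On $\Hp$ we have $L=\partial_v$, $D_r=0$ and $D_{rr}=2M^{-2}$, and $MH$ is the spherical mean of $Y\phi$. The spherical mean of \eqref{Y1} gives $|dH/dv|\lesssim\epsilon^2v^{2\delta-4/3}$. So $|H(v)-H(v_0)|\lesssim\epsilon^2$ and $H=H_\infty+O(\epsilon^2v^{2\delta-1/3})$.

Apply Taylor's formula in $r$ on $[M,M+\rho]$, with $\rho=Mv^{-15/14}$. By \eqref{YY} and \eqref{ge1},
\[
|Y\phi_{\ge1}|_4\lesssim\epsilon(\rho^{-1}v^{-8/7}+\rho v^{1+\delta})\lesssim\epsilon v^{-1/20}\quad\text{on }\Hp .
\]
Thus $Y\phi=MH_\infty+O(\epsilon v^{-1/20})$ in $H^4(\mathbb S^2)$. Then \eqref{Y2} gives $\partial_vY^2\phi=-2M^{-1}H_\infty+O(\epsilon v^{-1/20})$ in $H^2(\mathbb S^2)$. Integrating and returning to $\psi=\phi/r$ yields \eqref{qual2}. \qed

\section{Remarks on other nonlinearities}
The proof of Theorem \ref{thm:main} applies without change to systems for which Lemma \ref{lem:non} holds. By the computation \eqref{G}, this includes sums of terms $Y\psi^I\,L\psi^J$ and $r^{-2}\Omega_i\psi^I\,\Omega_j\psi^J$ with coefficients satisfying (H). These are the strong null forms of \cite{AU}, and wave maps are an example.

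\appendix
\section{Weighted norms on later slices}\label{app}

The solution is smooth up to $\Hp$. Finiteness of weighted norms on a time translate of $\Sigma$ is therefore a question about large $r$ and bounded $u$.

\begin{proposition}\label{prop:reg}
Let the data in Theorem \ref{thm:main} be compactly supported, and let $Z$ be either $L$ or $r^2L$. Suppose that for $r\ge2M$ all $Z$ and $\Lb$ derivatives of $A$ and $\mcC$ satisfy \textup{(H)}. Then for every $u_1$, the functions $\phi$ and $r^2L\phi$ and all their $Z$, $\Lb$ and $\Omega$ derivatives are bounded in $\mcR\cap\{r\ge2M,\ u\le u_1\}$.
\end{proposition}
\begin{proof}
Constants may now depend on $u_1$, the data and the number of derivatives. Put $\Psi=\Lb\phi$ and $\Phi=r^2L\phi$.

We begin with angular derivatives. Proposition \ref{prop:top}, with $\gamma$ depending on $k$, bounds every $|\phi|_k$ for $u\le u_1$. On a rectangle in this region let $S=\sup\tau^{-\kappa}(u^2|\Lb\phi|_k+v^2|L\phi|_k)$, where $\kappa>0$. By \eqref{eq}, Lemma \ref{lem:non} and \eqref{w2},
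\[
|L\Lb\phi|_k\le C(1+S)\,\tau^{\kappa+1}(uv)^{-2},
\]
with $C$ independent of $\kappa$. Since $L\tau^\kappa=\kappa\tau^{\kappa+1}v^{-2}$ and $\Lb\tau^\kappa=\kappa\tau^{\kappa+1}u^{-2}$, integration gives $S\le2\epsilon_k+2C(1+S)/\kappa$. For large $\kappa$ this bounds $S$, and hence $|\Psi|_k$ and $|\Phi|_k$.

By \eqref{eq} and \eqref{G}, $L\Psi=r^{-2}R_1$ and $\Lb\Phi=R_2$. Here $R_1$ and $R_2$ are polynomials in $r^{-1}$, $\Psi$, $\Phi$, $\phi$, $\Omega\phi$, $\Delta\phi$, $A$ and the coefficients of the cubic form $r^3\mcC$. Suppose that all derivatives of $\phi$, $\Psi$, $\Phi$ of order less than $n$ in $Z,\Lb$, and of any order in $\Omega$, are bounded. The commutator $[\Lb,Z]$ is $Z$ times a polynomial in $r^{-1}$. So the two equations and the definitions of $\Psi$ and $\Phi$ bound all derivatives of order $n$, except $\Lb^n\Psi$ and $Z^n\Phi$. For these they give
\[
|L\Lb^n\Psi|_k\le Cr^{-2}(1+|\Lb^n\Psi|_k),\qquad |\Lb Z^n\Phi|_k\le C(1+|Z^n\Phi|_k).
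\]
Integrate the first from $\{r=2M\}$ or $\Sigma$, and the second from $\Sigma$. The initial values are bounded because the data have compact support. Gronwall's inequality completes the induction.
\end{proof}

\begin{remark}\label{rem:norms}
We compare this with the norms $E^\tau$ and $H^s_\tau$ of \cite{AAG}. Let $\Gamma$ be any product of $T$ and $\Omega$, and consider any later translate of $\Sigma$.

Smoothness at $\Hp$ makes the integrals of $(r-M)^{-p}(\Lb\Gamma\psi)^2$ and $(r-M)^{-p}(\Lb Y\Gamma\psi)^2$ against $du\,d\omega$ finite near $\Hp$, for all $p<3$. The case $Z=L$ corresponds to the hypothesis on $A$ stated in \cite{AAG}. It shows that the $T$-energy of $\Gamma\psi$ is finite, that $\int r^p(L\Gamma\psi)^2dv\,d\omega<\infty$ for $p<3$, and that all $T,Y,\Omega$ derivatives of $\psi$ are $O(r^{-1})$. In particular all Sobolev norms with respect to $dr\,d\omega$ are finite. The case $Z=r^2L$ adds $\int r^p(L(r^2L\Gamma\psi))^2dv\,d\omega<\infty$ for $p<3$. These commuted norms need some decay of $LA$, because $\Lb\Phi$ contains the term $-AD\phi\Lb\phi$.

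The remaining terms in the printed norms can be infinite even for linear waves. They are the integrals with the measure $r^2dr\,d\omega$ and no decaying weight, and the uncommuted fluxes with $p>3$. For instance, $\int\psi^2r^2dr\,d\omega$ diverges whenever the radiation field is nonzero. Likewise a horizon flux of $\psi_{\ge1}$ with $p>3$ is finite only if $Y\psi_{\ge1}=0$ on $\Hp$. If this holds on all slices, then \eqref{Y1} with $F=0$ makes each mode of $\phi_{\ge1}$ grow exponentially along $\Hp$, unless it vanishes there identically.
\end{remark}

\end{document}
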